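\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Test elements and automorphic orbits in arbitrary rank]
{Test elements, retracts and automorphic orbits\\ in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.} Let $A_n$ be the polynomial or the free associative algebra on $n$ generators over an arbitrary field. We settle two conjectures of Gong and J.-T. Yu, who proved them for $n=2$ in characteristic zero: 1) An element lying in no proper retract need not be a test element. There are counterexamples for every $n\ge3$, and for two commuting variables in every positive characteristic; 2) For every $n$, an endomorphism which maps the automorphic orbit of some nonconstant element into itself is an automorphism.

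\section{\large Introduction and main results}

Throughout, $K$ is an arbitrary field, $k$ is its algebraic closure, and $A_n$ is $K[x_1,\dots,x_n]$ or $K\langle x_1,\dots,x_n\rangle$. Homomorphisms are unital and $K$-linear.

We say that $p\in A_n$ is a \emph{test element} if only automorphisms fix it among the endomorphisms of $A_n$. A \emph{retract} is the image of an idempotent endomorphism. An automorphism is \emph{elementary} if it adds to one variable a polynomial in the others, and \emph{tame} if it is a product of affine and elementary ones. A (tame) \emph{coordinate} is the image of $x_1$ under a (tame) automorphism.

No element of a proper retract is a test element. Turner \cite{T} showed that in free groups this is the only obstruction. Gong and Yu \cite{GY} proposed, in characteristic zero, the following analogue.

\medskip
\noindent{\bf Conjecture 1.} Every element of $A_n$ outside all proper retracts is a test element.
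\medskip

It was proved for $\mathbb C[x,y]$ by Shpilrain and Yu \cite{SY}, for $A_2$ in characteristic zero in \cite{GY}, and for $K\langle x,y\rangle$ in positive characteristic by Li and Yu \cite{LY1}.

The second problem concerns the \emph{automorphic orbit} $\{\alpha(p):\alpha\in\operatorname{Aut}A_n\}$. An endomorphism \emph{preserves} the orbit if it maps it into itself. Lee \cite{L} proved that an endomorphism of a free group of finite rank preserving a nontrivial orbit is an automorphism. The corresponding statement in \cite{GY}, again made in characteristic zero, is

\medskip
\noindent{\bf Conjecture 2.} Only automorphisms of $A_n$ can preserve the automorphic orbit of a nonconstant element.
\medskip

In rank two it is known for $\mathbb C[x,y]$ \cite{Y}, in characteristic zero \cite{GY}, and for $K\langle x,y\rangle$ over any field \cite{LY1}. For $n\ge3$ the only earlier results we know concern polynomial algebras and $p=x_1$, which is the problem of van den Essen and Shpilrain \cite{ES}. Jelonek \cite{J} solved it over algebraically closed fields of characteristic zero. Li and Yu \cite{LY2} showed that in characteristic zero an endomorphism taking tame coordinates to coordinates has nonzero constant Jacobian, and they report a preprint in which Jelonek uses this to treat all fields of characteristic zero.

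We decide both conjectures for both algebras, in every rank and over every field.

\begin{theorem}\label{test}
Conjecture 1 is false for every $n\ge3$, and for $K[x,y]$ if $\operatorname{char}K>0$. It is true in all other cases.
\end{theorem}

\begin{theorem}\label{orbit}
Let $K$ be any field, $n\ge1$ and $p\in A_n\setminus K$. Every endomorphism of $A_n$ preserving the automorphic orbit of $p$ is an automorphism.
\end{theorem}

\begin{theorem}\label{coord}
Over any field, an endomorphism of $A_n$ taking each tame coordinate to a coordinate is an automorphism.
\end{theorem}

For the positive rank two cases of Theorem \ref{test}, and for $K\langle x,y\rangle$ in the other statements on orbits, we rely on \cite{GY,LY1}. Theorem \ref{coord} fails if only linear coordinates are tested \cite{MYZ}.

Theorems \ref{orbit} and \ref{coord} come from the next two results. The \emph{linear part} of an endomorphism $\phi$ is the matrix of the terms of degree one in $\phi(x_1),\dots,\phi(x_n)$. We write $\phi_d$ for the map $y\mapsto(\phi(x_1)(y),\dots,\phi(x_n)(y))$ of $M_d(k)^n$, where $d=1$ in the polynomial case.

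\begin{theorem}\label{tame}
Let $p\in A_n\setminus K$, and let $\phi$ be an endomorphism with invertible linear part. If $\phi(\alpha(p))$ lies in the automorphic orbit of $p$ for every tame $\alpha$, then $\phi$ is an automorphism.
\end{theorem}

\begin{theorem}\label{free}
An endomorphism $\phi$ of $K\langle x_1,\dots,x_n\rangle$ is an automorphism if $\phi_d$ is \'etale for all large $d$.
\end{theorem}

Over $\mathbb C$, Theorem \ref{free} is due to Pascoe \cite{Pa} and Augat \cite{Au}. We give a short proof in every characteristic, which follows Augat in bounding degrees over a division ring.

Theorem \ref{tame} uses no degree estimates. If $\phi_d$ is not a finite \'etale map, we move a function attached to $p$ until its composite with $\phi_d$ acquires a vanishing cycle over a value where the original function has none. This develops Derksen's device of creating a critical point (see \cite{ES}) and Jelonek's study of the locus of nonproperness \cite{J}. The transitivity arguments have precedents in Reichstein \cite{Re}, in \cite{AFKKZ} for jets, and in Gilman \cite{Gi} for finite quotients. The counterexamples for $n\ge3$ are built from the invariants of the Nagata and Anick automorphisms.

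\section{\large Proofs}

We begin with three known results. The first is due to Beilinson \cite{Be} and Saito \cite{Sa}. Its last assertion combines the Milnor formula \cite[Theorem 5.9]{Sa} with the fact that the characteristic cycle of a perverse sheaf is effective and has support $C$ \cite[Proposition 5.14]{Sa}. We fix a prime $\ell\ne\operatorname{char}K$ and put $\Lambda=\mathbb F_\ell$.

\begin{lemma}\label{SS}
Let $V$ be a smooth $k$-variety of dimension $N$, and $\mathcal F$ a constructible \'etale sheaf of $\Lambda$-modules with $\mathcal F[N]$ perverse. There is a closed conical set $C\subset T^*V$ of pure dimension $N$, the singular support, with the following properties.

1) If $C$ lies in the zero section, then $\mathcal F$ is locally constant.

2) For a regular function $q$ on $V$ put $W(q)=\{y\in V: dq(y)\in C\}$. The vanishing cycles of $\mathcal F$ with respect to $q$ are zero outside $W(q)$, and nonzero at every isolated point of $W(q)$.
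\end{lemma}

The second is the theorem of Dicks and Lewin \cite{DL} and Schofield \cite{Sc}. For a word $w$ put $\partial_jw=\sum_{w=ux_jv}u\otimes v$, and extend linearly.

\begin{lemma}\label{DLS}
An endomorphism $\phi$ of $A=k\langle x_1,\dots,x_n\rangle$ is an automorphism if the matrix $J=(\partial_j\phi(x_i))$ is invertible over $A\otimes A^{\rm op}$.
\end{lemma}

Call a tuple of matrices \emph{generating} if it generates $M_d(k)$ as a $k$-algebra. The first part of the next lemma is due to Artin \cite{Ar} and Procesi \cite{Pr}, the second to Amitsur (see \cite{Ro}).

\begin{lemma}\label{generic}
1) Let $\rho:X\to Q$ be the affine quotient of $X=M_d(k)^n$ by conjugation. The generating tuples form the preimage of a smooth open subset of $Q$, over which $\rho$ is a principal $PGL_d$-bundle.

2) The algebra of generic $d\times d$ matrices embeds in a division algebra.
\end{lemma}

\begin{lemma}\label{linear}
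If $\phi$ preserves the automorphic orbit of $p\in A_n\setminus K$, then its linear part is invertible.
\end{lemma}

\begin{proof}
The endomorphisms preserving the orbit form a monoid containing $\operatorname{Aut}A_n$. Let $\mathfrak m$ be the ideal generated by the variables, and suppose that the linear part is singular. Composing with an affine automorphism, we may assume that $\phi(\mathfrak m)\subset\mathfrak m$ and that the linear part is nilpotent. Then $\phi^n(\mathfrak m)\subset\mathfrak m^2$, so some power $\psi$ of $\phi$ has $\psi(\mathfrak m)\subset\mathfrak m^e$ with $e>\deg p$. Write $\psi(p)=\beta(p)$ with $\beta$ an automorphism. Then $p-p(0)\in\beta^{-1}(\mathfrak m)^e$. But $\beta^{-1}(\mathfrak m)$ is generated by elements $x_i-a_i$ with $a_i\in K$, so its $e$-th power contains no nonzero element of degree less than $e$.
\end{proof}

From here through Lemma \ref{finite}, $p$ and $\phi$ satisfy the hypotheses of Theorem \ref{tame}, and we are in one of two cases:
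\begin{itemize}
\item $A_n$ is a polynomial algebra, $n\ge2$ and $d=1$;
\item $A_n$ is a free algebra, $n\ge3$, $d\ge3$ and $d>\deg p$.
\end{itemize}
We keep the notation $\rho:X\to Q$ and put $N=\dim Q=(n-1)d^2+1$. An endomorphism $\psi$ induces a map $\bar\psi:Q\to Q$. The map $\phi_d$ is \'etale at $0$, hence dominant and separable; let $\delta$ be its degree.

Write $y^{(i)}$ for the tuple $y$ with its $i$-th entry omitted, and let $X^\circ$ be the open set where all $y^{(i)}$ are generating. If $d=1$, then $X^\circ=X$. Otherwise, by Burnside's theorem, a tuple which is not generating has a proper nonzero invariant subspace, so $X\setminus X^\circ$ has codimension at least $(n-2)(d-1)\ge2$.

\begin{lemma}\label{P}
There is a regular function $P$ on $Q$, with $dP$ not identically zero, such that for every tame $\alpha$ there is $\beta\in\operatorname{Aut}A_n$ with
\begin{equation}\label{basic}
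P\circ\bar\alpha\circ\bar\phi=P\circ\bar\beta.
\end{equation}
If $K$ is finite, $P$ has coefficients in $K$ as a polynomial on $X$.
\end{lemma}

\begin{proof}
By the choice of $d$, the element $p-p(0)$ is not an identity of $M_d(k)$. By Lemma \ref{generic}, its value at generic matrices is not nilpotent. So some coefficient of the characteristic polynomial of $p(y)$ is a nonconstant function of $y$. It satisfies (\ref{basic}) whenever $\phi(\alpha(p))=\beta(p)$. In characteristic $r>0$, extract $r$-th roots as long as possible. This preserves invariance and (\ref{basic}).
\end{proof}

Let $G$ be the group of automorphisms of $Q$ generated by the elementary automorphisms of $A_n\otimes k$.

\begin{lemma}\label{jets}
Let $y\in\rho(X^\circ)$, with stabilizer $G_y$, tangent space $T$ and local ring $(\mathcal O,\mathfrak n)$.

a) The orbit $Gy$ contains a dense open subset of $Q$.

b) Every element of $SL(T)$ is the differential of an element of $G_y$.

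c) Let $m\ge2$, $a\in T$, $\lambda\in T^*$ and $\lambda(a)=0$. There is $g\in G_y$ such that $h\circ g\equiv h+dh(a)\lambda^m \pmod{\mathfrak n^{m+1}}$ for all $h\in\mathcal O$.
\end{lemma}

\begin{proof}
We also write $y$ for a lift to $X^\circ$. The condition that all tuples $(w_1,\dots,w_{i-1},y_{i+1},\dots,y_n)$ be generating is open in $w\in X$, and holds for $w=y$. When it holds, elementary automorphisms replace $y_1,\dots,y_n$ by $w_1,\dots,w_n$ in turn. This proves a). In particular $\rho(X^\circ)$ lies in one orbit, so in b) and c) we may take $y$ general.

By Lemma \ref{generic},
$$T=M_d(k)^n/\{([c,y_1],\dots,[c,y_n]):c\in M_d(k)\}.$$
The $i$-th summand maps isomorphically onto a proper subspace $U_i$ of $T$, and $\sum U_i=T$. We claim that $\bigcap U_i=0$. This is clear for $d=1$. For $d>1$, an element of $U_1\cap U_2\cap U_3$ is represented by $([c,y_1],0,\dots,0)$, where for some $c'$
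$$[c,y_3]=[c',y_2]=[c-c',y_1]=0.$$
These linear equations force $c,c'$ to be scalar when $y_1$ is diagonal with distinct eigenvalues and $y_2,y_3$ are the upper and lower nilpotent Jordan blocks. Hence they do so for general $y$, and the claim follows.

Let $I$ be the ideal of polynomials in the $x_j$, $j\ne i$, which vanish at $y^{(i)}$. For $f\in I$, the differential $df$ at $y^{(i)}$ kills the vectors $([c,y_j])_{j\ne i}$, so $df\in U_i^\perp\otimes M_d(k)$. These differentials form an $M_d(k)$-subbimodule, which must be $E\otimes M_d(k)$ for some subspace $E\subset U_i^\perp$. If $\eta\in M_d(k)^{n-1}$ is killed by $E$, then $f(y^{(i)})\mapsto df(\eta)$, with $f$ now arbitrary, is a well defined derivation of $M_d(k)$. It is inner, so $\eta=0$ in $T/U_i$. Thus $E=U_i^\perp$.

Given $a\in U_i$ and $\lambda\in U_i^\perp$, choose $f_1,f_2\in I$ with $df_1=\lambda\otimes a$ and $df_2=\lambda\otimes1$. The automorphism $x_i\mapsto x_i+f_1f_2^{m-1}$ sends $y+\eta$ to $y+\eta+\lambda(\eta)^ma$, up to terms of order $m+1$. Since $\rho$ is smooth at $y$, this proves c) for such $a$ and $\lambda$. For $m=1$ it realizes the transvection $1+a\otimes\lambda$. Let $H$ be the group generated by all these transvections.

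The group $H$ is irreducible. Indeed, an invariant subspace which is not contained in $U_i$ contains $U_i$. A nonzero invariant subspace therefore contains some $U_i$, and then all of them, since they have the same dimension.

Let $\mathcal U$ be the set of subspaces $U$ such that $1+a\otimes\lambda\in H$ for all $a\in U$ and $\lambda\in U^\perp$. It contains the $U_i$ and is $H$-stable. It is closed under intersection, because $(U\cap U')^\perp=U^\perp+U'^\perp$. Take a nonzero $U\in\mathcal U$ of least dimension; distinct translates of $U$ then meet in $0$. Choose a translate $U'\ne U$, a nonzero $a\in U'$, and $\lambda\in U'^\perp$ not vanishing on $U$. The translate $(1+a\otimes\lambda)U$ differs from $U$ and contains $U\cap\ker\lambda$. Hence $\dim U=1$. The translates of $U$ span $T$, so $H$ contains all elementary matrices in some basis. This proves b).

Finally, $SL(T)$ is transitive on pairs consisting of a line and a hyperplane containing it, so c) follows in general by conjugation.
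\end{proof}

\begin{lemma}\label{isolated}
Let $K$ be infinite, $V\subset\rho(X^\circ)$ open, and $B\subset k$ finite. Let $C\subset T^*V$ be closed, conical, of pure dimension $N$, and not contained in the zero section. There is a tame automorphism $\alpha$ of $A_n$ such that, for $q=P\circ\bar\alpha$, the set $W(q)$ has an isolated point $y$ with $q(y)\notin B$.
\end{lemma}

\begin{proof}
We first find such a $q$ in $P\circ G$. Choose a smooth point $(y,\xi)$ of $C$ with $\xi\ne0$. By Lemma \ref{jets} a) and b), there is $q\in P\circ G$ with $q(y)\notin B$ and $dq(y)=\xi$. Trivialize the cotangent bundle by local coordinates at $y$. Then $W(q)$ is locally the zero set of
$$e_q:C\to T^*,\qquad (z,\eta)\mapsto\eta-dq(z).$$
Let $D$ be the differential of $e_q$ at $(y,\xi)$ and let $s=\dim\ker D$. The projection to $T$ identifies $\ker D$ with a subspace $E_1\subset T$. The annihilator $E_2\subset T$ of the image of $D$ also has dimension $s$.

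Choose $\lambda_1,\dots,\lambda_s\in T^*\setminus k\xi$ restricting to bases of both $E_1^*$ and $E_2^*$. Since $\xi$ does not vanish on $\ker\lambda_j$, Lemma \ref{jets} c) gives, for every $t\in k$ and $m\ge2$, a function $q'\in P\circ G$ with
$$q'\equiv q+t(\lambda_1^m+\dots+\lambda_s^m)\pmod{\mathfrak n^{m+1}}.$$

1) If $\operatorname{char}K\ne2$, take $m=2$. Then $D$ changes by $-2t\sum\lambda_j\otimes\lambda_j$, and $\sum\lambda_j\otimes\lambda_j$ induces an isomorphism from $\ker D$ to $\operatorname{coker}D$. So the new differential is invertible for general $t$.

2) If $\operatorname{char}K=2$, take $m=3$, which leaves $D$ unchanged. Evaluate $e_{q'}$ on a basis of $T$ whose last $s$ vectors are the basis of $E_2$ dual to the $\lambda_j$. The linear terms of the first $N-s$ components have common kernel $\ker D$. The last $s$ components have no linear terms, and their quadratic terms on $\ker D=E_1$ are $b_j+t\lambda_j^2$, with $b_j$ independent of $t$. For general $t$ these forms have no common nontrivial zero, because the $\lambda_j^2$ have none. So the tangent cone to the zero set of $e_{q'}$ is a point.

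In both cases $y$ is isolated in $W(q')$.

To descend to $K$, write $q'=P\circ g$, express $g$ as a product of elementary automorphisms, and let their coefficients vary. We obtain a family $g_u$, $u\in\mathbb A^M$, whose members with $u\in K^M$ come from tame automorphisms of $A_n$. The set
$$\{(u,z,\eta)\in\mathbb A^M\times C:\ \eta=d(P\circ g_u)(z)\}$$
is locally defined by $N$ equations, so its components have dimension at least $M$. Its points which are isolated in their fibre over $\mathbb A^M$ and satisfy $P(g_uz)\notin B$ form a nonempty open subset. The image of this subset contains a dense open subset of $\mathbb A^M$, hence a point of $K^M$.
\end{proof}

\begin{lemma}\label{etale}
If $K$ is infinite, then $\phi_d$ is finite and \'etale.
\end{lemma}

\begin{proof}
Remove from $X^\circ$ the closure of the set of points with infinite fibre under $\phi_d$, and call the result $X'$. Since $\phi_d$ is dominant, $X\setminus X'$ has codimension at least two. Put $V=\rho(X')$.

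A tuple whose image under $\phi_d$ is generating is itself generating. By Lemma \ref{generic}, $\phi_d$ over $X'$ is therefore the base change of $\bar\phi$ over $V$. Thus $\bar\phi$ is affine and quasi-finite over $V$, with smooth source. Put $\mathcal K=R\bar\phi_!\Lambda$ and $\mathcal F=\mathcal K|_V$. Then $\mathcal F$ is a sheaf whose stalk at $\rho(y)$ has dimension $|\phi_d^{-1}(y)|$, and $\mathcal F[N]$ is perverse by \cite[Corollaire 4.1.3]{BBD}.

Suppose that $\mathcal F$ is not locally constant. Let $B\subset k$ be a finite set outside which the cohomology sheaves of $RP_!\Lambda$ are locally constant. Apply Lemma \ref{isolated} to $B$ and the singular support of $\mathcal F$, obtaining $q$ and $y$, and put $c=q(y)$. By (\ref{basic}),
$$Rq_!\mathcal K=R(P\circ\bar\beta)_!\Lambda\cong RP_!\Lambda,$$
so this complex has no vanishing cycles at $c$.

On the other hand, factor $q$ as an open immersion $j$ followed by a proper map $\tilde q$ to $\mathbb A^1$. Let $\Phi$ be the vanishing cycle complex of $j_!\mathcal K$ on $\tilde q^{-1}(c)$. By Lemma \ref{SS}, $y$ is an isolated point of the support of $\Phi$. So $\Phi_y$ is a nonzero direct summand of $R\Gamma(\tilde q^{-1}(c),\Phi)$. By proper base change the latter is the vanishing cycle complex of $Rq_!\mathcal K$ at $c$, a contradiction.

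Hence every point of $X'$ has exactly $\delta$ preimages. As $X'$ is normal, $\phi_d$ is finite and \'etale over $X'$ \cite[18.10.16]{EGA}. The characteristic polynomial of a regular function on the source has coefficients regular on $X'$, hence on $X$. So $\phi_d$ is finite. If its Jacobian determinant vanished along a hypersurface, the image of that hypersurface would have codimension one and would meet $X'$. So $\phi_d$ is \'etale.
\end{proof}

The next two lemmas use an elementary identity. Let $g$ be a random permutation of a finite set $E$ which sends each ordered pair of distinct points to a uniformly distributed such pair. Let $\nu,h$ be real functions on $E$ with averages $\bar\nu,\bar h$, and write $\|\nu\|^2=\sum\nu(y)^2$. Then $\sum_y\nu(y)h(gy)$ has mean $|E|\bar\nu\bar h$, and expanding the square gives
\begin{equation}\label{var}
\operatorname{Var}\Big(\sum_y\nu(y)h(gy)\Big)=\frac{\|\nu-\bar\nu\|^2\,\|h-\bar h\|^2}{|E|-1}.
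\end{equation}
In both proofs $L$ is a finite field with $|L|\to\infty$, containing fields of definition of the geometric components of the finitely many varieties involved. By the Lang--Weil estimate, such a component of dimension $e$ has $(1+o(1))|L|^e$ points over $L$. We write $\mu(y)$ for the number of $L$-rational preimages of $y$ under $\phi_d$.

\begin{lemma}\label{cover}
If $K$ is infinite and $A_n$ is a polynomial algebra, then $\phi$ is an automorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{etale}, $F=\phi_1$ is a finite \'etale covering of $\mathbb A^n$, and we must show that $\delta=1$. In characteristic zero $\mathbb A^n$ is simply connected. So let $\operatorname{char}K>0$, and suppose that $\delta>1$.

After a linear substitution in $p$, we may assume that $Z=\{p=0\}$ is given by an equation monic in $x_1$. Write points as $(y_1,y')$. Let $u=(\theta,f)$ consist of an invertible affine map $\theta$ and a polynomial $f(y')$ of degree at most three. Let $g_u$ be $\theta$ followed by $(y_1,y')\mapsto(y_1+f(y'),y')$, and put $Z_u=g_u^{-1}(Z)$.

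If $u$ is $K$-rational, the hypothesis gives $F^{-1}(Z_u)\cong Z\cong Z_u$. Write $F_*\mathbb Q_\ell=\mathbb Q_\ell\oplus\mathcal G$. Comparing Betti numbers, we get $H_c^*(Z_u,\mathcal G)=0$.

Descend $F$, as a finite \'etale map, and the monic equation of $Z$ to a finitely generated subring $R_0\subset K$. Since $K$ is infinite, the $K$-rational parameters have dense image in the space of parameters over $R_0$. By constructibility and base change, $H_c^*(Z_u,\mathcal G)=0$ on a dense open subset of that space. Specialize $R_0$ to a finite field so that the corresponding fibre meets this open subset.

Put $\nu=\mu-1$ on $L^n$. This function is bounded and has average zero. For a uniformly random $L$-rational parameter $u$, the trace formula shows that
$$S=\sum_{y\in L^n}\nu(y)1_Z(g_uy)$$
vanishes except with probability $O(|L|^{-1})$. The fibre product of $F$ with itself has an $n$-dimensional component other than the diagonal, so $\|\nu\|^2=\sum\mu(y)^2-|L|^n\ge(1-o(1))|L|^n$. By (\ref{var}),
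\begin{equation}\label{lower}
\mathbf E\,S^2\ge(1-o(1))|L|^{n-1}.
\end{equation}

For fixed $\theta$, group the terms of $S$ according to the last $n-1$ coordinates $y'$ of $\theta y$. Each group is bounded by $\delta\deg p$ and depends only on $f(y')$. The values of $f$ at any four distinct points are independent and uniform. Hence, if $S_0$ is the mean of $S$ for fixed $\theta$, then $\mathbf E(S-S_0)^4=O(|L|^{2n-2})$. Moreover $S_0=\sum\nu(y)h(\theta y)$ for a function $h$ with $0\le h\le\deg p/|L|$, so $\mathbf E\,S_0^2=O(|L|^{n-2})$ by (\ref{var}). The Cauchy--Schwarz inequality now gives
$$\mathbf E\,S^2\le2\,\mathbf E\,S_0^2+2\big(\mathbf E(S-S_0)^4\big)^{1/2}\Pr(S\ne0)^{1/2}=O(|L|^{n-3/2}).$$
This contradicts (\ref{lower}).
\end{proof}

\begin{lemma}\label{finite}
If $K$ is finite, then $\phi_d$ is an automorphism of $X$.
\end{lemma}

\begin{proof}
Take $L\supset K$. Put $R=M_d(L)$ and $\Delta=\operatorname{Aut}_KR=PGL_d(L)\rtimes\operatorname{Gal}(L/K)$. ``Almost all'' will mean a proportion $1-o(1)$.

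Call a tuple of elements of $R$ \emph{full} if it generates $R$ as a $K$-algebra. A generating tuple is full as soon as the trace of one entry generates $L$ over $K$. Indeed, the $K$-algebra it generates is central simple over a subfield of $L$ which contains all its traces. We shall use the following consequence.

\smallskip
$(*)$ If one entry of a full $(n-1)$-tuple is replaced by $w$, then for almost all $w\in R$, uniformly, the new tuple is full and avoids a prescribed $\Delta$-orbit.
\smallskip

\noindent To see this, note that the new tuple is generating outside the zeros of a nonzero polynomial in $w$ of bounded degree, and that $\tr w$ is uniformly distributed in $L$.

Let $Y$ be the set of $y\in R^n$ with some $y^{(i)}$ full. The group $\Delta$ acts freely on $Y$; put $\Omega=Y/\Delta$. For a full tuple $a\in R^{n-1}$, call the set of classes of points with $y^{(i)}=a$ a \emph{block} in direction $i$.

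The kernel of evaluation at $a$, on polynomials over $K$, is a maximal ideal. It contains the kernel of evaluation at $b\in R^{n-1}$ only if $b\in\Delta a$. So the product of the kernels with $b\notin\Delta a$ maps onto $R$ under evaluation at $a$. Consequently, for each $t\in R$ some elementary automorphism of $A_n$ translates the block by $t$ and fixes all points of $R^n$ not lying over it. Let $\Gamma$ be the group generated by these maps. It fixes $R^n\setminus Y$ pointwise.

1) \emph{For large $L$, the group $\Gamma$ is doubly transitive on $\Omega$.} Let $\omega$ lie in a block, say in direction $1$. Replace its entries $1,\dots,n$ in turn by independent random elements of $R$. By $(*)$, almost always every step takes place inside a block. Hence $Y$ is almost all of $R^n$, and $\Gamma$ is transitive on $\Omega$. If the first block misses a point $\omega'$, then almost always so do the later ones. In that case the orbit of $(\omega',\omega)$ contains almost all pairs.

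Suppose instead that $\omega\ne\omega'$ lie in the same block, with representatives $(b,a)$ and $(b',a)$. Translate the block by $t$. For almost all $t$, the image of $\omega$ lies in a block in direction $2$. If this block also contains the image of $\omega'$, then $\det(b'+t)=\sigma\det(b+t)$ for some $\sigma\in\operatorname{Gal}(L/K)$. One of $\sigma^{\pm1}$ is a power map with exponent at most $|L|^{1/2}$. So $t$ is a zero of a polynomial of degree at most $d|L|^{1/2}$, which is nonzero even for $\sigma=1$, as $b\ne b'$. Summing over $\sigma$, this has probability at most $d[L:K]|L|^{-1/2}=o(1)$. We are thus reduced to the previous case. Every orbit on pairs of distinct points contains almost all pairs, so there is only one.

2) \emph{The function $\mu$ is constant on $Y$.} On an irreducible hypersurface of $X$, one of $\tr y_1,\tr y_2$ is nonconstant, and the general point lies in $X^\circ$. So almost all $L$-points of a fixed hypersurface lie in $Y$. In particular $Z=\{y\in R^n:P(y)=0\}$ meets $Y$, and it is too small to contain $Y$. Both $Z$ and $\mu$ are $\Delta$-invariant. By (\ref{basic}),
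$$\sum_{y\in R^n}\mu(y)1_Z(gy)=|Z|\qquad(g\in\Gamma).$$
The terms with $y\notin Y$ do not depend on $g$. Now (\ref{var}), applied to $\Omega$, shows that $\mu$ is constant on $Y$.

3) Since $\sum\mu(y)=|R^n|$, the constant is at most one. If $\delta>1$, then by separability the fibre product of $\phi_d$ with itself has a component other than the diagonal which dominates $X$. Its $L$-points give $\mu\ge2$ on a positive proportion of $R^n$, which is impossible. So $\phi_d$ is birational, and $\mu=1$ on $Y$. Suppose that a component of the inverse is a reduced fraction $a/b$ with $b$ nonconstant. Then $\mu=0$ wherever $b=0$ and $a\ne0$, and by the first observation in 2) some such point lies in $Y$. This contradiction shows that the inverse is polynomial.
\end{proof}

\noindent{\bf Proof of Theorem \ref{free}.}

\medskip
We may assume that $K=k$. Let $y,z$ be matrix tuples of arbitrary sizes. Evaluate $J$ by letting $u\otimes v$ act on rectangular matrices as $\eta\mapsto u(y)\eta v(z)$. The resulting operator $J(y,z)$ is the restriction of the differential of $\phi_d$ at $y\oplus z\oplus0$ to an off-diagonal block. So all $J(y,z)$ are invertible.

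Let $\mathcal B$ be $k$ or the free algebra $A^{\rm op}$. We claim that a square matrix $M$ over $A\otimes\mathcal B$ is invertible if its constant term is invertible over $\mathcal B$ and all its evaluations $M(y,z)$ are invertible.

By Higman's linearization (adjoining an identity block and multiplying by elementary matrices, see \cite{Cn}), and after dividing by the constant term, we may assume that
$$M=1-\sum x_i\otimes B_i,\qquad B_i\in M_s(\mathcal B).$$
Scaling $y$ shows that $\sum y_i\otimes B_i(z)$ is always nilpotent. Given a word $w=x_{i_1}\cdots x_{i_m}$, let $y_i$ be the sum of the matrix units $e_{j,j+1}$ with $i_j=i$, indices being taken modulo $m$. The $m$-th power of $\sum y_i\otimes B_i(z)$ is then block diagonal, with first block $B_w(z)$, where $B_w=B_{i_1}\cdots B_{i_m}$. So $B_w(z)$ is nilpotent for all $z$, and hence also for a generic tuple $z$ of any size.

By Levitzki's theorem, a semigroup of nilpotent matrices over a field is nilpotent. By Lemma \ref{generic}, for generic $z$ the $B_i(z)$ are $s\times s$ matrices over a division algebra. Counting dimensions over that algebra, we find that all products of $s$ of them vanish. The size of $z$ is arbitrary and $s$ does not depend on it. Therefore $B_w=0$ for all words of length $s$, and $M$ is unipotent. This proves the claim.

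Apply the claim first with $\mathcal B=k$ to the constant term of $J$, which is a matrix over the free algebra $A^{\rm op}$. Then apply it with $\mathcal B=A^{\rm op}$ to $J$ itself. Lemma \ref{DLS} completes the proof. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{tame}.}

\medskip
For $n=1$ compare degrees. For polynomial algebras with $n\ge2$ use Lemmas \ref{cover} and \ref{finite}. For free algebras with $n\ge3$, Lemmas \ref{etale} and \ref{finite} show that $\phi_d$ is \'etale for all large $d$, and Theorem \ref{free} applies. Finally, all automorphisms of $K\langle x,y\rangle$ are tame (Czerniakiewicz and Makar-Limanov, see \cite{Cn}). So in that case $\phi$ preserves the automorphic orbit of $p$, and it is an automorphism by \cite[Theorem 1.2]{GY} in characteristic zero and by \cite{LY1} in positive characteristic. $\Box$

\bigskip
\noindent{\bf Proof of Theorems \ref{orbit} and \ref{coord}.}

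\medskip
Theorem \ref{orbit} follows from Lemma \ref{linear} and Theorem \ref{tame}. In Theorem \ref{coord}, the image of every nonzero linear form is a coordinate, so it has nonzero terms of degree one. Hence the linear part is invertible, and Theorem \ref{tame} applies with $p=x_1$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{test}.}

\medskip
For $n=1$, the constants form a proper retract and all other elements are test elements, by degrees. The positive cases with $n=2$ are \cite[Theorem 1.1]{GY} and \cite{LY1}. It remains to give the counterexamples.

\medskip
\noindent{\bf 1. Rank $n\ge3$.} Write $x,y,z$ for $x_1,x_2,x_3$. Put $u_1=z$, $u_j=x_{j+1}$ for $3\le j\le n-1$, and
$$u_2=xz-y^2\ \text{ (polynomial case)},\qquad u_2=xz-zy\ \text{ (free case)}.$$
Let
$$p=u_1^{n}u_2^{n+1}\cdots u_{n-1}^{2n-2}.$$
Consider the endomorphism which fixes $x_3,\dots,x_n$ and sends $(x,y)$ to
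$$(x+2y^2+y^2z,\ y+yz),\qquad\text{respectively}\qquad(x+zx,\ y+xz).$$
It fixes every $u_j$, hence $p$. It takes a variable to a reducible element, so it is not an automorphism. Thus $p$ is not a test element.

Now let $\pi$ be any endomorphism fixing $p$. In both algebras, factors of a homogeneous element are homogeneous, and homogeneous elements factor uniquely into irreducibles up to scalars. The $u_j$ are irreducible and pairwise nonproportional. If $u_j$ occurs $c_{ij}$ times in $\pi(u_i)$, then
$$\sum_i c_{ij}(n+i-1)=n+j-1<2n.$$
This forces $c_{jj}=1$ and $c_{ij}=0$ for $i\ne j$. Hence $\pi(u_j)=\gamma_ju_j$ with $\gamma_j\in K^*$.

In the polynomial case, $\gamma_1z\pi(x)-\pi(y)^2=\gamma_2(xz-y^2)$. Reducing modulo $z$ gives $\pi(y)=\varepsilon y+zh$ with $\varepsilon^2=\gamma_2$, and then $\gamma_1\pi(x)=\gamma_2x+2\varepsilon yh+zh^2$. In the free case, $\pi(x)z-z\pi(y)=\gamma(xz-zy)$ with $\gamma=\gamma_2/\gamma_1$. So the terms of degree one in $\pi(x)$ and $\pi(y)$ are $\gamma x+cz$ and $\gamma y+cz$ for some $c\in K$.

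In both cases the linear part of $\pi$ is invertible. After composing with a translation, $\pi$ has no constant terms, and looking at terms of lowest degree shows that it is injective. An injective idempotent is the identity. Therefore $p$ lies in no proper retract.

\medskip
\noindent{\bf 2. The algebra $K[x,y]$ in characteristic $r>0$.} Let
$$p=x^r-x+y^{r+1}.$$
The endomorphism $x\mapsto x-y^{r+1}$, $y\mapsto y^r$ fixes $p$ and is not an automorphism.

The projective closure of the curve $p=0$ is a smooth plane curve of degree $r+1$. So it is absolutely irreducible and has genus $r(r-1)/2>0$. Suppose that $p$ lies in a proper retract. By Costa's theorem \cite{C}, that retract is generated by one polynomial. As $p$ is absolutely irreducible, the retract is $K[p]$. The retraction sends $x,y$ to $a(p),b(p)$, where $a,b\in K[t]$ satisfy
$$a(t)^r-a(t)+b(t)^{r+1}=t.$$
Substituting $t=s^r-s$, we see that $s\mapsto(a(s^r-s)-s,\ b(s^r-s))$ maps the affine line to the curve $p=0$. The first component is nonconstant, since the degree of $a(s^r-s)$ cannot be one. This contradicts L\"uroth's theorem. $\Box$

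\end{document}
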